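\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}

\title{Cyclotomic forms of the extended Haagerup\\ and Asaeda--Haagerup centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
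We determine the fields of definition of two exotic modular categories. The Drinfeld center of the extended Haagerup subfactor has a split form over a number field if and only if that field contains $\Q(\zeta_{65})$. So this center is cyclotomic, although one of the even parts of the subfactor is not. For the Asaeda--Haagerup subfactor the corresponding field is $\Q(\zeta_{68})$, and we show that both even parts have split forms over $\Q(\sqrt{17})$. No half-braidings are computed. We descend one even part, and use the other to show that the Galois group fixes every simple object of the center.
\end{abstract}

\section{Introduction}

A fusion category has a \emph{split form} over a field $k$ if, in a suitable gauge, all of its $6j$-symbols lie in $k$. For a braided category the $R$-symbols must lie in $k$ as well. We call a category \emph{cyclotomic} if it has a split form over a cyclotomic field. Etingof, Nikshych and Ostrik asked whether every fusion category is cyclotomic \cite{ENO}. Morrison and Snyder showed that the answer is no: one even part of the Haagerup subfactor and one even part of the extended Haagerup subfactor are counterexamples \cite{MS}.

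Their obstruction need not pass to the Drinfeld center. Using Izumi's explicit description \cite{Izumi}, they proved that the center of the Haagerup subfactor has a split form over $\Q(\zeta_{39})$, where $\zeta_n=e^{2\pi i/n}$. Davidovich, Hagge and Wang later conjectured that every modular category is cyclotomic \cite{DHW}. The center of the extended Haagerup subfactor was left as a natural test case. Its simple objects were found by Morrison and Walker \cite{MW} and its modular data by Gannon and Morrison \cite{GM}, but neither paper computes its $6j$-symbols. In this paper we decide this case.

\begin{theorem}\label{thm:EH}
The center of the extended Haagerup subfactor has a split ribbon form over $\Q(\zeta_{65})$. Every number field over which it has a split braided form contains $\Q(\zeta_{65})$.
\end{theorem}

The same question can be asked for the Asaeda--Haagerup subfactor, whose modular data are due to Grossman and Izumi \cite{GI1}. Here we first have to find a field of definition for the even parts.

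\begin{theorem}\label{thm:AHeven}
Both even parts of the Asaeda--Haagerup subfactor have split forms over $\Q(\sqrt{17})$. Every number field over which either of them has a split form contains $\Q(\sqrt{17})$.
\end{theorem}

\begin{theorem}\label{thm:AH}
The center of the Asaeda--Haagerup subfactor has a split ribbon form over $\Q(\zeta_{68})$. Every number field over which it has a split braided form contains $\Q(\zeta_{68})$.
\end{theorem}

Up to duality, these two subfactors and the Haagerup subfactor give all irreducible finite depth standard invariants with index in $(4,3+\sqrt3)$; see \cite{JMS}. Combining our results with those of \cite{MS} gives the following.

\begin{corollary}
Every irreducible finite depth subfactor with index in $(4,3+\sqrt{3})$ has a cyclotomic center.
\end{corollary}

The main difficulty is that a Galois automorphism which fixes all roots of unity may still permute the simple objects of a center, by a symmetry of the modular data. Both centers above have such symmetries. We rule them out by using two Morita equivalent categories at once. The first even part descends to a small field, together with the algebra object whose bimodules make up the second. The Galois group must therefore preserve the Lagrangian algebra belonging to the second even part, and the multiplicities of that algebra are uneven enough to separate the simple objects. For extended Haagerup, the second even part is exactly the one which is not cyclotomic.

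Our results concern these particular categories, and we make no claim about the general conjecture of \cite{DHW}. The descent arguments that we use are standard; see \cite{EG2} for the general theory, and \cite{Galindo} for recent work on split forms.

Section 2 collects background on forms and centers, and lists the published facts about the two subfactors which we need. In Section 3 we descend the even parts and prove Theorem \ref{thm:AHeven}. In Section 4 we describe the Galois action on the center. Theorems \ref{thm:EH} and \ref{thm:AH} are proved in Sections 5 and 6.

\section{Background}

\subsection{Forms and the Galois action}

Complex fusion categories, and tensor functors between them, are defined over $\Qb\subset\mathbb{C}$ \cite{ENO}, so we work over $\Qb$. For a number field $k$ put $\Gamma_k=\Gal(\Qb/k)$. For $\sigma\in\Gamma_\Q$, let $\cC^\sigma$ be the category obtained by applying $\sigma$ to the structure constants of $\cC$.

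\begin{definition}
A \emph{$k$-form} of a fusion category $\cC$ is a $k$-linear semisimple rigid monoidal category $\cC_k$, together with a tensor equivalence between $\cC$ and the idempotent completion of $\cC_k\otimes_k\Qb$. Braided and ribbon forms are defined in the same way. The form is \emph{split} if each of its simple objects has endomorphism ring $k$.
\end{definition}

Split forms are called complete rational forms in \cite{MS}. Given a $k$-form, we say that an object of $\cC$ is \emph{defined over $k$} if it comes from $\cC_k$. Each $\sigma\in\Gamma_k$ gives a $\sigma$-semilinear tensor autoequivalence $T_\sigma$ of $\cC$, and hence a permutation $\pi_\sigma$ of the simple objects. This permutation preserves the fusion rules, and so it preserves Frobenius--Perron dimensions.

\begin{lemma}\label{lem:schur}
Let $\cC_k$ be a $k$-form of $\cC$ for which every $\pi_\sigma$ is trivial. Then there is a positive integer $s_X$ for each simple object $X$ of $\cC$, with the following properties.
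\begin{enumerate}
\item[(a)] The form is split if and only if $s_X=1$ for all $X$.
\item[(b)] An object is defined over $k$ if and only if the multiplicity of each $X$ in it is divisible by $s_X$.
\item[(c)] If $X$ is self-dual, then $s_X$ is a power of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a simple object of $\cC_k$, and let $E$ be the center of the division algebra $D=\End(Y)$. Then $D\otimes_k\Qb$ is a product of matrix algebras indexed by the $k$-embeddings $E\to\Qb$. These factors correspond to the distinct simple summands of $Y$ in $\cC$, and $\Gamma_k$ permutes them transitively. So $E=k$, and $Y$ becomes $X^{\oplus s}$ for a single simple object $X$, where $s$ is the degree of $D$. Every $X$ arises from exactly one $Y$, and we put $s_X=s$. This gives (a) and (b).

If $X$ is self-dual then so is $Y$, and therefore $D\cong D^{\mathrm{op}}$. The Brauer class of $D$ then has order at most $2$. The order of a Brauer class and the degree of its division algebra have the same prime divisors, which gives (c).
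\end{proof}

We call $s_X$ the \emph{Schur index} of $X$.

\subsection{Centers and Lagrangian algebras}

Let $\cC$ be a unitary fusion category and let $\cZ=Z(\cC)$. We write $d_Z$ and $\theta_Z$ for the dimension and twist of a simple object $Z$, and $S$ for the unitary $S$-matrix. Let $N$ be the least common multiple of the orders of the twists. We will use three arithmetic facts.
\begin{itemize}
\item The entries of $\dim(\cC)\,S$ lie in $\Q(\zeta_N)$ \cite{NS}.
\item Each $d_Z^2$ divides $\dim\cZ$ in the ring of algebraic integers \cite{EG1}.
\item Every prime ideal dividing $\dim\cZ$ divides $N$ \cite{BNRW}.
\end{itemize}

Let $B$ be a connected Q-system in $\cC$, and let ${}_B\cC_B$ be its category of bimodules. The functor $Z\mapsto Z\otimes B$ identifies $\cZ$ with the center of ${}_B\cC_B$ \cite{Sch}. Put
\[
m^B_Z=\dim\Hom_{B\text{-}B}(B,\,Z\otimes B).
\]
These are the multiplicities of the Lagrangian algebra in $\cZ$ which belongs to ${}_B\cC_B$. They have the following properties; see \cite{ENO,Ostrik} for the first three and \cite{KR} for the last.
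\begin{enumerate}
\item[(L1)] We have $m^B_{\one}=1$ and $m^B_{Z^*}=m^B_Z$, and $m^B_Z=0$ unless $\theta_Z=1$.
\item[(L2)] We have $\sum_Z m^B_Zd_Z=\dim\cC$.
\item[(L3)] The nonzero $m^B_Z$ are the dimensions of the irreducible representations of the fusion ring of ${}_B\cC_B$. In particular $\sum_Z(m^B_Z)^2$ is the number of simple objects of ${}_B\cC_B$.
\item[(L4)] The vector $m^B$ is fixed by $S$.
\end{enumerate}

\begin{definition}
A \emph{symmetry} of $\cZ$ is a permutation of its simple objects which fixes $\one$ and preserves the twists and the $S$-matrix.
\end{definition}

A symmetry preserves dimensions. It need not come from an autoequivalence.

\subsection{The two subfactors}

From now on we treat the extended Haagerup subfactor (EH) \cite{BMPS} and the Asaeda--Haagerup subfactor (AH) \cite{AH} together. Each has an even part with six simple objects, which we call $\cC$. We call the other even part $\cD$, and we let $F$ be the field generated by the index.

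\begin{center}
\begin{tabular}{c|c|c|c|c}
 & index & $F$ & rank of $\cD$ & $N$\\ \hline
EH & $4.3772\ldots$ & the cubic subfield of $\Q(\zeta_{13})$ & $8$ & $65$\\
AH & $\frac{5+\sqrt{17}}{2}$ & $\Q(\sqrt{17})$ & $9$ & $68$
\end{tabular}
\end{center}

The subfactor corresponds to a Q-system $A=\one\oplus\psi$ in $\cC$, with ${}_A\cC_A\simeq\cD$. We need the following facts.

\begin{enumerate}
\item[(F1)] The standard invariant is determined by its pair of principal graphs \cite{AH,BMPS}.
\item[(F2)] Both principal graphs are trees. The object $\psi$ generates $\cC$, and $\psi\otimes\psi=\one\oplus\psi\oplus\chi$ for a third simple object $\chi$. The simple objects of $\cC$ have distinct dimensions, approximately
\[
\text{EH: } 1,\ 3.38,\ 7.03,\ 8.68,\ 13.33,\ 15.98;\qquad
\text{AH: } 1,\ 3.56,\ 4.56,\ 5.56,\ 8.12,\ 11.68.
\]
\item[(F3)] The category $\cC$ has no nontrivial outer automorphisms. For EH this follows from the triviality of the Brauer--Picard group \cite{GMPPS}, and for AH it is proved in \cite{GS2}.
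\item[(F4)] For EH, the category $\cC$ has a split form over a field $F(\lambda)$, where $\lambda^2\in F$ and $\lambda^2<0$ \cite{MS}.
\item[(F5)] For AH, the subfactor is constructed from an explicit biunitary connection on graphs without multiple edges. The entries of this connection are real, and their squares lie in $F$ \cite{AH}; see also \cite{AG}.
\item[(F6)] For AH, the principal graph whose even vertices are the simple objects of $\cD$ has exactly one nontrivial automorphism fixing the root. It exchanges two leaves at depth $8$, exactly one of which is self-dual \cite{AH}.
\end{enumerate}

The modular data of the two centers are recalled in Sections 5 and 6.

\section{Forms of the even parts}

The goal of this section is to define both $\cC$ and $A$ over $F$. For EH, a split form of $\cC$ over $F$ already appears in \cite{MS}. We give one argument which covers both subfactors and also descends the algebra.

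\begin{lemma}\label{lem:conj}
For every $\sigma\in\Gamma_F$ we have $\cC^\sigma\simeq\cC$.
\end{lemma}

\begin{proof}
First consider EH. On $F(\lambda)$, the automorphism $\sigma$ acts either trivially or by complex conjugation. By (F4), $\cC^\sigma$ is equivalent to $\cC$ or to its complex conjugate. The complex conjugate of a subfactor planar algebra is a subfactor planar algebra with the same principal graphs, so the claim follows from (F1).

Now consider AH. Connections are the $1$-morphisms of a $2$-category whose objects are the horizontal graphs. A $1$-morphism consists of two vertical graphs and a family of invertible matrices. A $2$-morphism is a linear map on vertical edge spaces which intertwines these matrices. A biunitary connection on connected graphs gives a subfactor, and the bimodules of this subfactor form the idempotent complete sub-$2$-category generated by the connection and its dual \cite[Section 3]{AH}. The ambient $2$-category is defined over $\Q$. So if $W$ is the connection in (F5), then the $\sigma$-conjugate of the $2$-category generated by $W$ is the $2$-category generated by $\sigma(W)$.

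We claim that $\sigma(W)$ is biunitary. Write the entries as $W(a,b,c,d)$, where $a$ is opposite to $d$ and $b$ is opposite to $c$, and let $\mu$ denote the Perron--Frobenius weights. For a real connection, biunitarity is the system of equations
\begin{align*}
\sum_c W(a,b,c,d)\,W(a,b',c,d)&=\delta_{bb'},\\
\sum_d \frac{\mu(a)\mu(d)}{\mu(b)\mu(c)}\,W(a,b,c,d)\,W(a',b,c,d)&=\delta_{aa'}.
\end{align*}
Even vertices have weights in $F$. Odd vertices have weights in $\beta F$, where $\beta^2$ is the index. Opposite corners have the same parity, so the coefficients of these equations lie in $F$, and $\sigma(W)$ satisfies them too. By (F5), each entry of $\sigma(W)$ agrees up to sign with the corresponding entry of $W$, and so is real. This proves the claim.

Thus $\cC^\sigma$ is the six-object even part of a subfactor. Galois conjugation preserves fusion rules, so this subfactor has the AH principal graphs, and we conclude by (F1).
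\end{proof}

\begin{lemma}\label{lem:descent}
The category $\cC$ has an $F$-form $\cC_F$, and its spherical structure is defined over $F$.
\end{lemma}

\begin{proof}
The only invertible object of $\cC$ is $\one$. So by (F3), every tensor autoequivalence of $\cC$ is isomorphic to the identity. This isomorphism is unique. Indeed, a tensor automorphism of the identity functor acts on $\psi$ by a scalar $z\neq0$. Since $\psi\subset\psi\otimes\psi$ we have $z=z^2$, and $\psi$ generates $\cC$.

Choose a finite Galois extension $L/F$ over which $\cC$ has a split form $\cC_L$. This form has finitely many conjugates, and an equivalence is described by finitely many constants. By Lemma \ref{lem:conj} we may therefore enlarge $L$ so that, for each $\sigma\in G=\Gal(L/F)$, there is a $\sigma$-semilinear tensor autoequivalence $T_\sigma$ of $\cC_L$. By the first paragraph there is exactly one tensor isomorphism $T_\sigma T_\tau\to T_{\sigma\tau}$ over $\Qb$. Being unique, it is fixed by $\Gamma_L$ and so is defined over $L$. Uniqueness also shows that these isomorphisms are associative. Thus $G$ acts on $\cC_L$.

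Let $\cC_F$ be the category of equivariant objects. Galois descent for vector spaces gives
\[
\Hom_{\cC_F}(X,Y)\otimes_FL=\Hom_{\cC_L}(X,Y).
\]
Every object $X$ of $\cC_L$ is a summand of the equivariant object $\bigoplus_\sigma T_\sigma X$. Hence $\cC_F$ is an $F$-form.

Two pivotal structures differ by a tensor automorphism of the identity functor. So the pivotal structure on $\cC$ is unique, and it is fixed by $\Gamma_F$.
\end{proof}

The next lemma is the uniqueness of the algebra of a $3$-supertransitive subfactor, which is used in the same way for the Haagerup categories in \cite{GS1}. We include the proof because we also need the isomorphism to be unique.

\begin{lemma}\label{lem:algebra}
Let $B$ be an algebra with underlying object $\one\oplus\psi$, whose multiplication has a nonzero component $\psi\otimes\psi\to\one$. Then there is exactly one algebra isomorphism $B\to A$.
\end{lemma}

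\begin{proof}
The multiplication of $A$ is determined by its components $b\colon\psi\otimes\psi\to\one$ and $t\colon\psi\otimes\psi\to\psi$. Associativity implies that
\[
b\otimes\id-\id\otimes b=t\circ(\id\otimes t)-t\circ(t\otimes\id)
\]
as maps $\psi^{\otimes3}\to\psi$. The left side is nonzero, because $b$ is nondegenerate and $\psi$ is not invertible. In particular $t\ne0$.

By (F2), the corresponding components for $B$ are $xb$ and $yt$ for scalars $x\neq0$ and $y$. The same identity for $B$ gives $x=y^2$. A unital isomorphism $B\to A$ acts on $\psi$ by a nonzero scalar $z$, and it is multiplicative exactly when $x=z^2$ and $y=z$.
\end{proof}

\begin{proposition}\label{prop:split}
The form $\cC_F$ is split, and $A$ comes from an algebra in $\cC_F$.
\end{proposition}

\begin{proof}
The simple objects have distinct dimensions, so every $\pi_\sigma$ is trivial. By Lemma \ref{lem:algebra} there is a unique algebra isomorphism $T_\sigma(A)\to A$ for each $\sigma\in\Gamma_F$. By uniqueness these isomorphisms are compatible with composition, and they are defined over any finite Galois extension over which $A$ is. So $A$ descends to an algebra in $\cC_F$.

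Let $X$ be a simple object at depth $2n$. Since the principal graph is a tree, $X$ occurs exactly once in $A^{\otimes n}$. Lemma \ref{lem:schur}(b) gives $s_X=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AHeven}]
Proposition \ref{prop:split} gives a split form of $\cC$. Let $\cD_F$ be the category of $A$-$A$ bimodules in $\cC_F$. Spaces of bimodule maps commute with extension of scalars, and every bimodule is a summand of some $A\otimes X\otimes A$. So $\cD_F$ is an $F$-form of $\cD$. In the same way $\Gamma_F$ acts on the one-sided $A$-modules.

It follows that $\Gamma_F$ acts on the graph in (F6) by automorphisms which fix the root and commute with duality. So it acts trivially. Since this graph is a tree, a simple object at depth $2n$ occurs exactly once in the $n$th tensor power of the bimodule $A\otimes A$, which is defined over $F$. Hence $\cD_F$ is split.

For the converse, the squared dimension of a simple object can be computed from its evaluation and coevaluation maps, without a pivotal structure \cite{ENO}. It therefore lies in the field of any split form. Each even part contains a simple object whose squared dimension is $\frac{13+3\sqrt{17}}{2}$.
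\end{proof}

\section{The Galois action on the center}

Put $K=\Q(\zeta_N)$. In both cases $K$ contains $F$. Let $\cC_K=\cC_F\otimes_FK$, which is a split spherical form of $\cC$.

\begin{proposition}\label{prop:center}
The category $Z(\cC_K)$ is a ribbon $K$-form of $\cZ$. For each $\sigma\in\Gamma_K$, the permutation $\pi_\sigma$ of the simple objects of $\cZ$ is a symmetry which preserves $m^A$. If all of these permutations are trivial, then $d_Z/s_Z$ is an algebraic integer for every simple object $Z$.
\end{proposition}

\begin{proof}
Morphisms in a center are the solutions of linear equations, so they commute with extension of scalars. For a simple object $X$ of $\cC$, the induced object
\[
I(X)=\bigoplus_Y Y\otimes X\otimes Y^*
\]
and its half-braiding are defined over $K$. Every simple object of $\cZ$ is a summand of some $I(X)$. So $Z(\cC_K)$ is a $K$-form of $\cZ$. It is ribbon because $\cC_K$ is spherical.

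Since $T_\sigma$ preserves the ribbon structure, we have
\[
\theta_{\pi_\sigma Z}=\sigma(\theta_Z),\qquad S_{\pi_\sigma Z,\,\pi_\sigma Z'}=\sigma(S_{Z,Z'}).
\]
Here we use that $\dim\cC\in F$. The twists and the entries of $S$ lie in $K$, so $\pi_\sigma$ is a symmetry. The algebra $A$ is defined over $K$, so $T_\sigma$ gives a semilinear bijection
\[
\Hom_{A\text{-}A}(A,\,Z\otimes A)\longrightarrow\Hom_{A\text{-}A}(A,\,T_\sigma Z\otimes A).
\]
Thus $\pi_\sigma$ preserves $m^A$.

Finally, the multiplicity of $X$ in the underlying object of $Z$ equals the multiplicity of $Z$ in $I(X)$. By Lemma \ref{lem:schur}(b) it is divisible by $s_Z$. So $d_Z/s_Z$ is an integer combination of the algebraic integers $d_X$.
\end{proof}

The lower bound on the field of definition comes from the twists.

\begin{lemma}\label{lem:lower}
Suppose that every simple object of $\cZ$ is self-dual. If $\cZ$ has a split braided form over $k$, then $\zeta_N\in k$.
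\end{lemma}

\begin{proof}
The space $\Hom(Z\otimes Z,\one)$ is one-dimensional over $k$, so the braiding acts on it by a scalar in $k$. The square of this scalar is $\theta_Z^{-2}$. Hence $\theta_Z\in k$ for every simple $Z$, and the twists generate $\Q(\zeta_N)$.
\end{proof}

\section{The extended Haagerup center}

In this section we consider EH. By \cite{MW,GM}, the center has $22$ simple objects, as follows.
\begin{itemize}
\item Six have twist $1$. These are $\one$, two objects $\omega_1,\omega_2$ of dimensions approximately $177.70$ and $49.40$, and three objects $\alpha_1,\alpha_2,\alpha_3$ of dimension $\frac15\dim\cC\approx114.05$.
\item The twists of the other sixteen are the four primitive fifth roots of unity and the twelve primitive thirteenth roots of unity, each occurring once.
\end{itemize}
Dimensions and twists distinguish all of these objects except for the three $\alpha_i$.

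\begin{lemma}\label{lem:EHsym}
The numbers $m^A_{\alpha_1},m^A_{\alpha_2},m^A_{\alpha_3}$ are $0,1,2$ in some order. Consequently the only symmetry which preserves $m^A$ is the identity.
\end{lemma}

\begin{proof}
We compare $m^A$ with the vector $m^{\one}$ of the trivial algebra. The six simple objects of $\cC$ have distinct dimensions, so they are self-dual and the fusion ring of $\cC$ is commutative. By (L1) and (L3), $m^{\one}$ takes the value $1$ on each of the six objects of twist $1$.

The vector $m^A$ is supported on the same six objects. It has an entry equal to $1$, and the squares of its entries add up to $8$. So its entries are $2,1,1,1,1,0$ in some order. Let $Z$ and $Z'$ be the objects where it takes the values $2$ and $0$. Applying (L2) to both vectors gives $d_Z=d_{Z'}$. Hence $Z$ and $Z'$ are two of the $\alpha_i$, and $m^A$ takes the value $1$ on the third.
\end{proof}

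\begin{proof}[Proof of Theorem \ref{thm:EH}]
By Proposition \ref{prop:center} and Lemma \ref{lem:EHsym}, the group $\Gamma_K$ fixes every simple object of $\cZ$. Duality is also a symmetry which preserves $m^A$, so every simple object is self-dual. By Lemma \ref{lem:schur}(c), each $s_Z$ is a power of $2$.

On the other hand $s_Z$ divides $d_Z$, which divides $\dim\cZ$. Every prime ideal dividing $\dim\cZ$ divides $65$, so $s_Z$ is odd. Therefore $s_Z=1$, and $Z(\cC_K)$ is split. The second statement follows from Lemma \ref{lem:lower}.
\end{proof}

\begin{remark}
The vector $m^{\one}$ alone is invariant under all permutations of the $\alpha_i$. The argument needs $\cD$, but only through the algebra $A$. It does not require the simple objects of $\cD$ to be defined over a cyclotomic field, and by \cite{MS} they are not all so defined.
\end{remark}

\section{The Asaeda--Haagerup center}

In this section we consider AH. We write the modular data of \cite{GI1} in terms of a quadratic form, as in \cite{GI2}. Let $G=\Z/4\times\Z/4$, with
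\[
q(x,y)=i^{xy},\qquad \langle(x,y),(x',y')\rangle=i^{xy'+x'y},
\]
and let $G_2$ be its $2$-torsion subgroup. The center has $22$ simple objects:
\begin{itemize}
\item $\one$ and $\omega$, of twist $1$;
\item a pair $a_k^+,a_k^-$ of twist $1$ for each of the three nonzero $k\in G_2$;
\item an object $p_g=p_{-g}$ of twist $q(g)$ for each of the six pairs $\pm g$ of elements of order $4$;
\item eight objects $w_l$, whose twists are distinct primitive seventeenth roots of unity.
\end{itemize}
The matrix $S$ is real and symmetric, so every simple object is self-dual. The entries which we need are
\begin{gather*}
S_{\one,\one}=S_{\omega,\omega}=\tfrac18-\tfrac1{2\sqrt{17}},\qquad
S_{\one,\omega}=\tfrac18+\tfrac1{2\sqrt{17}},\qquad
S_{\one,w_l}=-S_{\omega,w_l}=\tfrac1{\sqrt{17}},\\
S_{\one,a_k^\pm}=S_{\omega,a_k^\pm}=\tfrac18,\qquad
S_{\one,p_g}=S_{\omega,p_g}=\tfrac14,\qquad
S_{a_k^\pm,w_l}=S_{p_g,w_l}=0,\\
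S_{a_k^\epsilon,a_{k'}^{\epsilon'}}=\tfrac18+\tfrac12\epsilon\epsilon'\delta_{kk'},\qquad
S_{a_k^\pm,p_g}=\tfrac14\langle k,g\rangle,\qquad
S_{p_g,p_h}=\tfrac12\operatorname{Re}\langle g,h\rangle.
\end{gather*}
With $d=4+\sqrt{17}$, the dimensions of $\omega$, $a_k^\pm$, $p_g$ and $w_l$ are $d^2$, $\sqrt{17}\,d$, $2\sqrt{17}\,d$ and $8d$ respectively. Put $e=(1,0)$ and $f=(0,1)$. Among the $p_g$, the objects $p_e$ and $p_f$ have twist $1$, the objects $p_{(1,2)}$ and $p_{(2,1)}$ have twist $-1$, and the remaining two have twists $i$ and $-i$.

\begin{lemma}\label{lem:AHmult}
The vector $m^A$ takes different values on $p_e$ and $p_f$. For each $k$, it takes different values on $a_k^+$ and $a_k^-$.
\end{lemma}

\begin{proof}
Write $m=m^A$, $u=m_{p_e}$ and $v=m_{p_f}$. Let $n_1$, $n_2$ and $t$ be the values of $m_{a_k^+}+m_{a_k^-}$ for $k=2e$, $2f$ and $2e+2f$. We use the equation $Sm=m$, remembering that $m$ is supported on objects of twist $1$. The row of any $w_l$ gives $m_\omega=m_{\one}=1$. The rows of $\one$, $p_e$ and $p_f$ then give
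\[
n_1+n_2+t+2u+2v=6,\qquad 2u=2+n_1-n_2-t,\qquad 2v=2-n_1+n_2-t.
\]
It follows that
\[
u+v+t=2,\qquad n_1=u+t,\qquad n_2=v+t.
\]
Since $\cD$ has nine simple objects, (L3) gives
\[
9=2+u^2+v^2+\sum_{k,\epsilon}m_{a_k^\epsilon}^2.
\]
Modulo $2$, the right side is $u+v+n_1+n_2+t\equiv t$. So $t=1$ and $\{u,v\}=\{0,1\}$.

The three pairs therefore have total multiplicities $2,1,1$ in some order, and the squares of their six multiplicities add up to $6$. Hence their multiplicities are $\{2,0\}$, $\{1,0\}$ and $\{1,0\}$.
\end{proof}

\begin{corollary}\label{cor:AHsym}
The only symmetry which preserves $m^A$ is the identity.
\end{corollary}

\begin{proof}
Let $\pi$ be such a symmetry. It preserves dimensions and twists. So it fixes $\one$, $\omega$, each $w_l$ and the two objects of twist $\pm i$, and it preserves the set $\{p_e,p_f\}$. By Lemma \ref{lem:AHmult} it fixes $p_e$ and $p_f$.

The $S$-matrix entries of $p_{(1,2)}$ and $p_{(2,1)}$ against $p_e$ are $-\frac12$ and $0$, so $\pi$ fixes these two objects. The entries of $a_k^\pm$ against $p_e$ and $p_f$ determine $k$, so $\pi$ preserves each pair $\{a_k^+,a_k^-\}$. By Lemma \ref{lem:AHmult} again, it fixes both members of each pair.
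\end{proof}

This center has even dimension, so the parity argument of Section 5 does not determine the Schur indices. We use a fusion rule instead.

\begin{lemma}\label{lem:verlinde}
Let $k\ne k'$. Every $p_g$ and every $w_l$ occurs exactly once in $a_k^+\otimes a_{k'}^+$.
\end{lemma}

\begin{proof}
By the Verlinde formula, the multiplicity of $Z$ is
\[
\sum_Y\frac{S_{a_k^+,Y}\,S_{a_{k'}^+,Y}\,S_{Z,Y}}{S_{\one,Y}}.
\]
Note that $1/S_{\one,\one}=136+32\sqrt{17}$ and $1/S_{\one,\omega}=136-32\sqrt{17}$. For $Z=w_l$, only $Y=\one$ and $Y=\omega$ contribute, and the sum is
\[
\tfrac1{64}\cdot\tfrac1{\sqrt{17}}\cdot64\sqrt{17}=1.
\]

Now let $Z=p_g$. The terms $Y=\one,\omega$ contribute $\frac{272}{256}=\frac{17}{16}$. For each nonzero $j\in G_2$ we have
\[
\sum_\epsilon S_{a_k^+,a_j^\epsilon}\,S_{a_{k'}^+,a_j^\epsilon}=\tfrac1{32}.
\]
So the objects $a_j^\epsilon$ contribute $\frac1{16}\sum_{j\ne0}\langle j,g\rangle=-\frac1{16}$, because $\langle\cdot,g\rangle$ is a nontrivial character of $G_2$. The objects $p_h$ contribute
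\[
\tfrac1{16}\sum_{h\in G\setminus G_2}\langle k+k'+g,h\rangle.
\]
This vanishes, because $k+k'+g$ has order $4$ and so gives a nontrivial character of both $G$ and $G_2$. The objects $w_l$ contribute nothing, and the total is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AH}]
By Proposition \ref{prop:center} and Corollary \ref{cor:AHsym}, the group $\Gamma_K$ fixes every simple object of $\cZ$, and $s_Z$ divides $d_Z$. The number $d$ is a unit. So neither $d^2$ nor $\sqrt{17}\,d$ is divisible by a rational integer greater than $1$. Hence $\one$, $\omega$ and all the $a_k^\pm$ have Schur index $1$.

In particular $a_k^+\otimes a_{k'}^+$ is defined over $K$. By Lemmas \ref{lem:verlinde} and \ref{lem:schur}(b), every $p_g$ and every $w_l$ has Schur index $1$ as well. Thus $Z(\cC_K)$ is split. The second statement follows from Lemma \ref{lem:lower}.
\end{proof}

\end{document}
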